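\documentclass[a4paper,aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\ve}{\varepsilon}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Solitons of Zero Energy in a Lorentz-Chern-Simons Theory with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern-Simons action for a Lorentz connection with axial and vector torsion is known to describe Chiral Gravity coupled to a topologically massive photon. We construct global exact solutions of this theory that depend on a free holomorphic function of two variables, subject only to a convexity inequality. They are smooth, have the topology of $AdS_3$, contain no closed causal curves, are periodic in time and obey the Brown-Henneaux boundary conditions. Apart from a trivial subfamily they are not Einstein spaces, and yet all their Virasoro charges equal those of global $AdS_3$. The vacuum is therefore infinitely degenerate, although the photon satisfies the dominant energy condition. Every finite superposition of Giribet-Kleban-Porrati gravitons, which are obstructed at second order in pure Chiral Gravity, extends to an exact solution when accompanied by a suitable photon.
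\end{abstract}

\maketitle

\section{Introduction}

Gravity in three dimensions is a convenient place to ask how local degrees of freedom affect the vacuum of a gravitational theory. Einstein's theory has none, while Topologically Massive Gravity (TMG) has one graviton, of mass parameter $\mu$. Its vector analogue is Topologically Massive Electrodynamics (TME) \cite{DJT}. Chiral Gravity (CG) \cite{LSS} is TMG with $AdS_3$ radius $l=1/\mu$ and Brown-Henneaux boundary conditions \cite{BH}. One of its two sets of Virasoro charges vanishes identically \cite{Strominger}.

The fate of the graviton at this point has been much debated. Carlip, Deser, Waldron and Wise showed that the linearized theory is equivalent to TME with mass $2/l$ \cite{CDWW}. Giribet, Kleban and Porrati (GKP) found a tower of negative energy modes that obey the boundary conditions \cite{GKP}. Maloney, Song and Strominger then showed that these modes violate the boundary conditions at second order, so that they are not tangent to exact solutions \cite{MSS}. Non-Einstein solutions with the right fall-off were found later. Those of \cite{CBD} have singularities or closed timelike curves, and those of \cite{Cunliff} are expansions near the boundary.

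Torsion provides a natural coupling of CG to matter. CG is the Chern-Simons (CS) theory of a Lorentz connection with constant axial torsion \cite{PGTZ}. Del Pino and Toloza added the trace of the torsion and showed that it acts as a Weyl gauge field \cite{PT} (see also \cite{DKT}). Their main result is that, after fixing gauges, the field equations are those of CG coupled to TME with photon mass $2/l$. The exact solutions of TMG coupled to TME that we know of are found by imposing Killing symmetries \cite{MC,DS,GGV}.

Here we go from this equivalence of equations to a global existence result. We use the CS form of the action to construct regular solutions that depend on a function of two variables. No symmetry is imposed and no expansion in the amplitude is made. The solutions obey the Brown-Henneaux conditions and carry exactly the charges of the vacuum. To our knowledge they are the first everywhere regular, non-Einstein solutions with the topology and asymptotics of $AdS_3$ for CG coupled to matter of positive energy. They show that the mechanism of \cite{MSS} does not survive the coupling to the torsion trace.

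Section \ref{flat} recalls the model and identifies its flat connections. Section \ref{global} states the result and builds the solutions. Their behavior at infinity is derived in section \ref{asym}, and their charges and linearizations in section \ref{charges}. Section \ref{conclusion} discusses related constructions and what remains open.

\section{Chiral Gravity with Torsion and Flat Connections}\label{flat}

We use signature $(-,+,+)$, $\epsilon_{012}=1$ and $\ast e^a=\frac12\epsilon^a{}_{bc}\,e^b\wedge e^c$. Let $\tilde\omega^{ab}$ be the torsion-free connection of the dreibein $e^a$. The fields of \cite{PT} are $e^a$, a scalar $\phi$ and a 1-form $A$. They enter the action
\begin{equation}\label{action}
I=\frac{k}{4\pi}\int\Big(\omega^a{}_b\wedge d\omega^b{}_a+\frac23\,\omega^a{}_b\wedge\omega^b{}_c\wedge\omega^c{}_a\Big)
\end{equation}
through the connection
\begin{equation*}
\omega^{ab}=\tilde\omega^{ab}-\phi\,\epsilon^{ab}{}_c\,e^c-A^{[a}e^{b]}.
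\end{equation*}
This is the unique Lorentz connection with torsion $T^a=2\phi\ast e^a-B\wedge e^a$, where $B\equiv A/2$. It is unchanged by the Weyl transformations
\begin{equation}\label{weyl}
e^a\to e^{\Omega}e^a,\quad \phi\to e^{-\Omega}\phi,\quad A\to A-2d\Omega .
\end{equation}
If $\phi>0$ everywhere, one can reach the gauge $\phi=1/l$. We set $l=1$. In this gauge the field equations of \cite{PT} read
\begin{gather}
\ast dA=2A,\label{eqA}\\
G_{ab}-g_{ab}-C_{ab}=\tfrac12A_aA_b-\tfrac14A^2g_{ab},\label{eqg}
\end{gather}
with $C_{ab}=\epsilon_a{}^{cd}\nabla_cS_{db}$ and $S_{ab}=R_{ab}-\frac14Rg_{ab}$, all built from the Levi-Civita connection. The source in (\ref{eqg}) has the algebraic form of the stress tensor of a massless scalar, so it satisfies the dominant energy condition. By (\ref{eqA}) it is also a positive multiple of the Maxwell stress tensor of $dA$, and $d\ast dA=2\,dA$. Every solution of (\ref{eqA},\ref{eqg}) thus solves the equations of CG coupled to TME.

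The variation of (\ref{action}) is proportional to $\int\delta\omega^a{}_b\wedge R^b{}_a(\omega)$. Hence all the field equations hold when $\omega$ is flat. In a parallel frame $\omega=0$, and this condition becomes
\begin{equation}\label{GT}
de^a=2\phi\ast e^a-B\wedge e^a .
\end{equation}
For $A=0$ and $\phi=1$ it describes locally $AdS_3$ spaces \cite{APRSZ}. In general it is the structure equation of the Gauduchon-Tod, or hyper-CR, Einstein-Weyl spaces \cite{GT,Dunajski}.

One can also check directly that (\ref{GT}) with $\phi=1$ implies the field equations. Its exterior derivative is (\ref{eqA}). Therefore $\nabla_aB_b=\Sigma_{ab}-\epsilon_{abc}B^c$, with $\Sigma$ symmetric and traceless. The symmetric part of $R(\omega)=0$ is $S_{ab}=\Sigma_{ab}-B_aB_b+\frac12(B^2-1)g_{ab}$, or
\begin{equation}\label{EW}
G_{ab}-g_{ab}=\Sigma_{ab}-B_aB_b .
\end{equation}
Let $E_{ab}=\epsilon_{cd(a}B^c\Sigma^d{}_{b)}$. By the Ricci identity and (\ref{EW}), the symmetrized curl of $\Sigma_{ab}$ is $\Sigma_{ab}-E_{ab}$. That of $B_aB_b$ is $3B_aB_b-B^2g_{ab}-E_{ab}$. So $C_{ab}=\Sigma_{ab}-3B_aB_b+B^2g_{ab}$, and subtracting this from (\ref{EW}) gives (\ref{eqg}).

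It will be useful to collect the dreibein into a circle of null 1-forms, labeled by $z=e^{iy}$,
\begin{equation}\label{theta}
\theta=\alpha+\beta z+\bar\beta z^{-1},\quad \alpha=2e^0,\quad\beta=e^1+ie^2 .
\end{equation}
Then $g=\beta\bar\beta-\alpha^2/4$, and (\ref{GT}) is equivalent to
\begin{equation}\label{struct}
d\theta=\phi\,\theta\wedge\partial_y\theta-B\wedge\theta .
\end{equation}
The exterior derivative is always taken at fixed $z$.

\section{Global Solutions}\label{global}

\subsection{The Data and the Result}

The free datum is a function
\begin{equation*}
f(z,w)=w+\sum_{j\geq1}a_j(z)\,w^{-j},
\end{equation*}
with $f-w$ holomorphic in a neighborhood of the compact set $|z|\leq1$, $1\leq|w|\leq\infty$. We call $f$ admissible if, on that set, $f_w\neq0$ and
\begin{equation}\label{convex}
\re P>0,\qquad P\equiv1+\frac{wf_{ww}}{f_w}.
\end{equation}
Writing (\ref{convex}) as $|P-1|<|P+1|$ shows that $\sum_jj^2|a_j(z)|<1$ is sufficient. For example, $f=w+\kappa z/w$ is admissible for all $|\kappa|<1$.

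Our result is the following. Every admissible $f$ defines a smooth solution of (\ref{eqA},\ref{eqg}) on $\mathbb R\times\DD$, where $\DD$ is the open unit disc, with these properties.
\begin{itemize}
\item[(i)] It has a global time function, and it is periodic in boundary time with period $2\pi$.
\item[(ii)] Its metric obeys the Brown-Henneaux conditions on the whole boundary cylinder, and $A=O(r^{-2})$.
\item[(iii)] All its Virasoro charges equal those of global $AdS_3$.
\item[(iv)] Its asymptotic metric determines $f$, and it is an Einstein space only if $f$ is independent of $z$.
\end{itemize}
The demonstration occupies this section and the next two.

\subsection{Spacetime as a Space of Holomorphic Discs}\label{discs}

The tangent to the curve $\Gamma_z:\eta\mapsto f(z,e^{i\eta})$ turns at the rate $\re P>0$, through a total angle $2\pi$. So $\Gamma_z$ is a strictly convex Jordan curve. It encloses the origin, which is the mean of $f$ over $\eta$.

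Let $M$ be the set of functions $\psi$, holomorphic in $\DD$ and of H\"older class $C^{1,1/2}$ up to the boundary, such that
\begin{equation}\label{RH}
\psi(e^{iy})=f\big(e^{iy},e^{is(y)}\big)
\end{equation}
for a real function $s$ with $s(y+2\pi)=s(y)+2\pi$. Each $\psi$ has winding number one, and hence a single simple zero $a\in\DD$. We claim that $M$ is a 3-manifold and that, for any fixed $y_1$,
\begin{equation}\label{Phi}
\psi\mapsto\big(a,e^{is(y_1)}\big)
\end{equation}
is a diffeomorphism onto $\DD\times S^1$. This is a case of the classical theory of nonlinear Riemann-Hilbert problems \cite{RH}. We give a proof because its ingredients are needed later. Spacetime will be the universal cover of $M$, on which $s$ and $s+2\pi$ are distinct points.

We begin with the local structure. On the circle, $e^{is}f_w/z$ has winding number zero. Its argument is the imaginary part of a holomorphic function $\log N$, so that
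\begin{equation}\label{factor}
e^{is}f_w=zN/n,\qquad n>0 ,
\end{equation}
with $N$ holomorphic and without zeros in the closed disc. The pair $(N,n)$ is unique up to a common positive factor. A variation of (\ref{RH}) gives
\begin{equation}\label{dpsi}
d\psi=iN\,z\theta,\qquad \theta\equiv ds/n .
\end{equation}
The equation for $M$ is that the right side of (\ref{RH}) have no negative Fourier modes. Since $N$ and $1/N$ are holomorphic, its linearization is equivalent to the map that sends a real function $\theta$ to its modes of order $\leq-2$. This map is onto, and its kernel consists of the functions of the form (\ref{theta}). By the implicit function theorem $M$ is a 3-manifold, and the coefficients of $\theta$ define a global dreibein on it.

For the global structure we use three standard facts about quasiconformal maps \cite{Ahlfors,AB}.
\begin{itemize}
\item[(a)] A locally Lipschitz function on $\DD$ with $|\sigma_{\bar z}|\leq k_0|\sigma_z|$, $k_0<1$, is a holomorphic function of a quasiconformal homeomorphism of $\bar\DD$. Any $W^{1,2}_{\rm loc}$ solution of the Beltrami equation of such a homeomorphism is a holomorphic function of it.
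\item[(b)] The quasiconformal homeomorphisms of $\bar\DD$ with a given bound $k_0$ that send $0$ into a given compact subset of $\DD$ form a compact family in the uniform norm.
\item[(c)] Each $m\in L^\infty(\DD)$ of norm less than one is the Beltrami coefficient of a unique quasiconformal homeomorphism of $\bar\DD$ fixing $0$ and $1$. This map depends real-analytically on $m$ in the uniform norm.
\end{itemize}
If the coefficient vanishes for $|w|>r_0$, the map extends by reflection to a conformal map of $r_0<|w|<1/r_0$. Then (b) and (c) also control all its derivatives on the circle.

Let $H=wf_w/f$. Convexity gives $\re H>0$ on $|w|=1$. By the argument principle $f$ has no zeros in $|w|\geq1$, so the inequality holds there too. By compactness it holds for $|w|\geq r_0$, with some $r_0<1$, and for $z$ in a neighborhood of $\bar\DD$. Define $F=f$ for $|w|\geq r_0$ and
\begin{equation*}
F(z,w)=\frac{|w|}{r_0}\,f\Big(z,\frac{r_0w}{|w|}\Big),\qquad |w|\leq r_0 .
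\end{equation*}
For each $z$ this is a bi-Lipschitz homeomorphism of the plane. Its Beltrami coefficient $m(z,w)=F_{\bar w}/F_w$ vanishes for $|w|>r_0$. For $|w|<r_0$ it is $(w/\bar w)(1-H)/(1+H)$, with $H$ evaluated at $r_0w/|w|$. Thus $|m|\leq k_0<1$, and both $F$ and $m$ are holomorphic in $z$.

Given $\psi\in M$, define the Lipschitz map $\sigma$ by $\psi(z)=F(z,\sigma(z))$. Then $\psi_{\bar z}=0$ gives $\sigma_{\bar z}=-m\,\overline{\sigma_z}$ almost everywhere. On the circle, $\sigma=e^{is}$ has modulus one and degree one. The holomorphic function in (a) is therefore a M\"obius map, and $\sigma$ is a quasiconformal homeomorphism of $\bar\DD$. Its inverse satisfies
\begin{equation}\label{beltrami}
Z_{\bar w}=m(Z,w)\,Z_w ,\qquad Z(0)=a .
\end{equation}
Conversely, let a quasiconformal homeomorphism $Z$ of $\bar\DD$ solve (\ref{beltrami}). Then $F(Z(w),w)$ satisfies the same linear Beltrami equation as $Z$. By (a) it equals $\psi(Z)$ with $\psi$ holomorphic, and $\psi\in M$. In particular $s$ and $n$ are analytic in $y$.

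Now suppose that a tangent vector is annihilated by the differential of (\ref{Phi}). By (\ref{dpsi}), its polynomial $z\theta=\bar\beta+\alpha z+\beta z^2$ vanishes at $a$ and at $e^{iy_1}$. By reality it also vanishes at $1/\bar a$, which for $a=0$ means $\beta=0$. So the vector is zero, and (\ref{Phi}) is a local diffeomorphism. By (b) it is proper, and hence a covering.

To count the sheets, use $f_\tau=\tau f(z,w/\tau)$ with $0\leq\tau\leq1$. These data are admissible with the same $r_0$ and $k_0$, so the same argument gives a covering of $[0,1]\times\DD\times S^1$. At $\tau=0$ we have $f_0=w$, the functions $\psi$ are the M\"obius maps of the disc, and there is one sheet. This proves the claim.

\subsection{The Torsion}

We now show that the dreibein (\ref{dpsi}) satisfies (\ref{struct}) with $\phi>0$. Differentiating the argument of (\ref{factor}) gives
\begin{equation}\label{imN}
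\im d\log N=\re P\,ds=\chi\,\theta,\qquad\chi\equiv n\re P .
\end{equation}
Expand $\chi=\sum_j\chi_jz^j$ and $d\log N=\sum_{j\geq0}\gamma_jz^j$. Then (\ref{imN}) yields
\begin{align*}
\gamma_0&=d\log|N(0)|+i(\chi_0\alpha+\chi_{-1}\beta+\chi_1\bar\beta),\\
\gamma_1&=2i(\chi_1\alpha+\chi_0\beta+\chi_2\bar\beta).
\end{align*}
The exterior derivative of (\ref{dpsi}) is $d(z\theta)=-d\log N\wedge z\theta$. Its terms of order $z^0$ and $z^1$ are
\begin{align*}
d\bar\beta&=-i\chi_0\,\alpha\wedge\bar\beta-B\wedge\bar\beta,\\
d\alpha&=-2i\chi_0\,\beta\wedge\bar\beta-B\wedge\alpha,
\end{align*}
where $B$ is the real 1-form
\begin{equation*}
B=d\log|N(0)|+i(\chi_{-1}\beta-\chi_1\bar\beta).
\end{equation*}
Together with their conjugates, these are the components of (\ref{struct}), with
\begin{equation}\label{phi}
\phi=\chi_0=\frac1{2\pi}\oint n\re P\,dy>0 .
\end{equation}
The freedom to rescale $(N,n)$ at each point of $M$ is the Weyl symmetry (\ref{weyl}). By (\ref{phi}), convexity makes the gauge $\phi=1$ available everywhere. We thus have a smooth solution of (\ref{eqA},\ref{eqg}) on $M$, and on its universal cover.

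On the cover consider $\mathcal T=\oint(s-y)\,dy$. Its differential $\oint n\theta\,dy$ is a positive superposition of all the null directions of one half of the light cone. It is therefore timelike. So $\mathcal T$ is a global time function, and there are no closed causal curves.

\section{Behavior at Infinity}\label{asym}

Infinity is the limit $|a|\to1$. There $Z$ sends the whole support of $m$ close to a single boundary point. We will see that this makes (\ref{beltrami}) a regular perturbation problem.

\subsection{Coordinates near the Boundary}

The function
\begin{equation*}
z_u(X)=e^{iu}\,\frac{2+iX}{2-iX}
\end{equation*}
maps the upper half plane onto $\DD$, with $X=2\tan\frac{y-u}2$ on the boundary. We look for solutions of (\ref{beltrami}) of the form $Z=z_u(\ve U)$. Here $U$ maps $\DD$ onto the upper half plane and has the boundary expansion
\begin{equation}\label{norm}
U(e^{i\eta})=\frac1{v-\eta}+O(v-\eta).
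\end{equation}
These three real conditions fix the M\"obius freedom. So a coefficient $\hat m$ supported in $|w|\leq r_0$ determines a unique such quasiconformal map $U[\hat m,v]$. Equation (\ref{beltrami}) becomes
\begin{equation}\label{fixed}
U=U\big[m(z_u(\ve U),\cdot\,),v\big].
\end{equation}
We regard this as an equation for a continuous function on $|w|\leq r_0$. By (c), its right side is smooth in $(U,u,v,\ve)$ near $\ve=0$. At $\ve=0$ it does not depend on $U$. The implicit function theorem gives a solution for $|\ve|<\ve_0$, smooth in $(u,v,\ve)$, and $\ve_0$ is uniform because the torus of $(u,v)$ is compact. At $\ve=0$,
\begin{equation}\label{U0}
U=\mathcal R_u\circ F(e^{iu},\cdot\,),
\end{equation}
where $\mathcal R_u$ is a Riemann map from the interior of $\Gamma_{e^{iu}}$ to the half plane.

For $\ve>0$ we obtain points of $M$. Put $\zeta=1/U=\ve/X$. Inverting (\ref{norm}) shows that, near $z=-e^{iu}$,
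\begin{equation}\label{sexp}
s=v-\zeta+c\,\zeta^3+c_4\,\zeta^4+\cdots .
\end{equation}
This series converges for small $\zeta$, uniformly in the parameters, and is smooth in $(u,v,\ve)$ up to $\ve=0$. The Schwarzian derivative $\{U;\eta\}$ at $\eta=v$ equals $6c$. From (\ref{U0}), the function $L\equiv-3c|_{\ve=0}$ is
\begin{equation}\label{L}
L(u,v)=-\tfrac12\big\{\mathcal R_u\big(f(e^{iu},e^{i\eta})\big);\eta\big\}\Big|_{\eta=v}.
\end{equation}
It does not depend on the choice of Riemann map.

The parameters $(u,v,\ve)$ cover all of infinity exactly once. To see this, note that (\ref{Phi}) is a diffeomorphism for every $y_1$. It follows that $(a,\sigma(-a/|a|))$ are global coordinates on the region $a\neq0$. On our family,
\begin{equation*}
a=e^{iu}\big(1+i\ve U(0)+O(\ve^2)\big),\qquad\im U(0)>0 ,
\end{equation*}
and $\sigma(-a/|a|)=e^{is}$ is given by (\ref{sexp}) at $\zeta=-\frac\ve2\tan\frac{\arg a-u}2$. Both are smooth up to $\ve=0$. There they reduce to $(e^{iu},e^{iv})$, and $\partial_\ve|a|<0$. For small $\ve_0$ the family is therefore a diffeomorphism onto the complement of a compact subset of $M$.

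On the universal cover only the identification $(u,v)\sim(u+2\pi,v+2\pi)$ remains. We write
\begin{equation}\label{xpm}
x^+=t+x=-u,\qquad x^-=t-x=v ,
\end{equation}
so that $x$ has period $2\pi$. The deck transformation $s\to s+2\pi$ preserves the fields and acts as $(t,x)\to(t+\pi,x-\pi)$. Its square is $t\to t+2\pi$, which completes (i).

\subsection{Fall-off of the Fields}

With $K=1+X^2/4$, the form (\ref{theta}) becomes a polynomial in $X$,
\begin{equation*}
K\theta=\theta_0+\theta_1X+\theta_2X^2,\qquad g=\tfrac14\theta_1^2-\theta_0\theta_2 .
\end{equation*}
The relation $ds=n\theta$ then reads
\begin{equation}\label{conic}
\lambda(\zeta)\,ds=\ve\theta_2+\theta_1\zeta+\theta_0\zeta^2/\ve ,
\end{equation}
with $\lambda$ positive and analytic near $\zeta=0$. We work for now in the Weyl gauge $\lambda(0)=1$ and write $\lambda=1+p\zeta+q\zeta^2+\cdots$.

At fixed $z$ we have $dX=-K\,du$, and so $d\zeta=\zeta\,d\ve/\ve+(\ve/4+\zeta^2/\ve)\,du$. Then (\ref{sexp}) gives $ds=\sum_jW_j\zeta^j$, with
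\begin{gather*}
W_0=dv-\frac\ve4du,\qquad W_1=-\frac{d\ve}\ve,\qquad W_2=-\frac\Delta\ve du,\\
W_3=dc+3c\,\frac{d\ve}\ve+\ve c_4\,du,\qquad\Delta\equiv1-\tfrac34c\,\ve^2 .
\end{gather*}
There is no $\zeta^3$ term in (\ref{conic}), so $W_3+pW_2+qW_1$ is proportional to $W_0$. With $\hat\partial=\partial_u+\frac\ve4\partial_v$, this fixes
\begin{equation}\label{pq}
p=\frac\ve\Delta\big(\hat\partial c+\ve c_4\big),\qquad q=3c+\ve\,\partial_\ve c .
\end{equation}
The lower terms of (\ref{conic}) give the dreibein exactly,
\begin{gather*}
\theta_2=\frac{W_0}\ve,\qquad\theta_1=-\frac{d\ve}\ve+pW_0,\\
\theta_0=-\Delta\,du-p\,d\ve+\ve qW_0 ,
\end{gather*}
and with it the metric,
\begin{equation}\label{g0}
g=\frac{d\ve^2}{4\ve^2}+\frac{2\Delta\,du+p\,d\ve}{2\ve}\,W_0+\Big(\frac{p^2}4-q\Big)W_0^2 .
\end{equation}

It remains to find $\phi$ and $B$ in this gauge. We multiply (\ref{struct}) by $K$ and use $\partial_y=K\partial_X$. The terms in $X^2$ and $X$ are
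\begin{align*}
d\theta_2+\tfrac14du\wedge\theta_1&=(\phi\,\theta_1-B)\wedge\theta_2,\\
d\theta_1-du\wedge(2\theta_2-\tfrac12\theta_0)&=2\phi\,\theta_0\wedge\theta_2-B\wedge\theta_1 .
\end{align*}
The first equation says that, for some function $b$,
\begin{equation*}
B=(1-\phi)\frac{d\ve}\ve-\frac{\ve p}4du+b\,W_0 .
\end{equation*}
The $du\wedge W_0$ and $d\ve\wedge W_0$ components of the second give
\begin{align*}
\Delta\,\phi&=1-\frac\ve2\hat\partial p-\frac{\ve^2q}4+\frac{\ve^2p^2}8,\\
b&=-\ve\,\partial_\ve p-(1+\phi)\,p .
\end{align*}

As a check, take $f=w$. Then $s=v-2\arctan(\zeta/2)$, so $c=1/12$ and $c_4=0$. These formulas give $\phi=1$, $B=0$ and
\begin{equation*}
\bar g=\frac{d\ve^2}{4\ve^2}+\Big(\frac1\ve+\frac\ve{16}\Big)du\,dv-\frac{du^2+dv^2}4 .
\end{equation*}
With $\ve=4e^{-2\rho}$, this is global $AdS_3$ in the form $d\rho^2-\cosh^2\!\rho\,dt^2+\sinh^2\!\rho\,dx^2$.

For general $f$, let $O(\ve^j)$ denote $\ve^j$ times a quantity whose components in $(u,v,\ve)$ are smooth up to the boundary. From (\ref{pq}), $p=-\ve L_u/3+O(\ve^2)$ and $q=-L+O(\ve)$. Hence
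\begin{align*}
\phi&=1+\tfrac16\ve^2L_{uu}+O(\ve^3),\\
B&=\ve L_u\,dv-\tfrac16\ve L_{uu}\,d\ve+O(\ve^2).
\end{align*}
We pass to the gauge $\phi=1$ by taking $\Omega=\log\phi$ in (\ref{weyl}), which multiplies (\ref{g0}) by $\phi^2$. With $h=g-\bar g$, the physical fields are
\begin{align}
h&=\Big(L+\frac14\Big)dv^2-\frac{L_u}6\,dv\,d\ve+\frac{L_{uu}}{12}\,d\ve^2+O(\ve),\label{h}\\
A&=2\ve L_u\,dv-\ve L_{uu}\,d\ve+O(\ve^2).\label{A}
\end{align}
In terms of $r=\ve^{-1/2}$ this means
\begin{gather*}
h_{--}=O(1),\qquad h_{++},\ h_{+-},\ A_\pm=O(r^{-2}),\\
h_{r\pm}=O(r^{-3}),\qquad h_{rr}=O(r^{-6}),
\end{gather*}
with no logarithms. The Brown-Henneaux conditions are $h_{\pm\pm},h_{+-}=O(1)$, $h_{r\pm}=O(r^{-3})$ and $h_{rr}=O(r^{-4})$. They are satisfied, which proves (ii).

\section{Charges and Linearized Modes}\label{charges}

Our volume form is $e^0\wedge e^1\wedge e^2=-\frac14\theta_0\wedge\theta_1\wedge\theta_2$. By (\ref{xpm}) it is a positive multiple of $dt\wedge dr\wedge dx$. For this orientation and the sign of the Cotton tensor in (\ref{eqg}), the gravitational charges of the asymptotic symmetries $\xi^\pm(x^\pm)$ are \cite{MSS,HMT}
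\begin{equation}\label{Q}
Q_+=\frac1{4\pi G}\lim_{r\to\infty}\oint\xi^+h_{++}\,dx,\qquad Q_-=0 .
\end{equation}
Here $G$ is Newton's constant, and the charges are measured from global $AdS_3$.

The vector field adds to $\delta Q$ a multiple of $\oint(\iota_\xi A)\,\delta A$, which is $O(\ve^2)$ by (\ref{A}). In the TME description the additional terms are bilinear in $A$ and $\ast dA=2A$, and vanish in the same way. The electric flux $\oint\ast dA$ also tends to zero. Since $h_{++}=O(\ve)$, we conclude that
\begin{equation*}
Q_+=Q_-=0
\end{equation*}
for all $\xi^\pm$. This is (iii). In particular, the mass and angular momentum are those of the vacuum.

To prove (iv), we show that $L(u,\cdot)$, which is read off from (\ref{h}), determines $f(e^{iu},\cdot)$. This is the classical uniqueness of conformal welding. Suppose that two functions $f_1(w)$ and $f_2(w)$ give the same Schwarzian (\ref{L}). The Riemann maps can then be chosen so that $\mathcal R_1\circ f_1=\mathcal R_2\circ f_2$ on the circle. The map $f_2\circ f_1^{-1}$ outside the first curve and the map $\mathcal R_2^{-1}\circ\mathcal R_1$ inside it agree on that analytic curve. They join into an entire function whose difference from the identity vanishes at infinity. Hence $f_1=f_2$.

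The values of $f$ on $|z|=1$ determine it everywhere. So $L$ determines $f$, and $L_u$ vanishes identically only if $f$ is independent of $z$. In every other case (\ref{A}) shows that $A$ is not zero. But for an Einstein metric the left side of (\ref{eqg}) is proportional to $g_{ab}$, which forces $A=0$. This concludes the demonstration of (i)--(iv).

Finally, let us identify the modes that these solutions contain. The construction depends smoothly on parameters in $f$, so we may linearize at $f=w$. Let the conformal map from $\DD$ to the interior of $\Gamma_z$ be $w+\sum_{j\geq1}b_jw^j$ with $b_1$ real. Suppose that it sends $e^{i(\eta+\delta(\eta))}$ to $f(z,e^{i\eta})$. To first order,
\begin{equation*}
\sum_{j\geq2}a_{j-1}e^{-ij\eta}=i\delta+\sum_{j\geq1}b_je^{i(j-1)\eta},
\end{equation*}
and since $\delta$ is real, $\delta=2\im\sum_{j\geq2}a_{j-1}e^{-ij\eta}$. The Schwarzian in (\ref{L}) is $\frac12+\delta'+\delta'''$. Writing $a_{j-1}(z)=\sum_{j'\geq0}a_{jj'}z^{j'}$, we obtain at the boundary
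\begin{equation}\label{modes}
h_{--}=-\re\sum_{j\geq2,\ j'\geq0}j(j^2-1)\,a_{jj'}\,e^{-i(jx^-+j'x^+)} .
\end{equation}
The linearized modes are labeled by these boundary values in Eq.~(28) of \cite{GKP}. The terms with $j'=0$ are boundary gravitons of the sector with vanishing charges. The terms with $j'\geq1$ are the whole GKP tower, of weights $(j,j')$. No combination of the latter is pure gauge, because they appear in (\ref{A}) and the background value of $A$ is zero.

Any polynomial choice of $f-w$ in $z$ and $1/w$ that vanishes at $w=\infty$ is admissible at small enough amplitude. Therefore every finite superposition of GKP modes is the metric part of the tangent to a curve of exact solutions with Brown-Henneaux asymptotics. The lowest mode, of weights $(2,1)$, is completed by the family of ellipses $f=w+\kappa z/w$, which gives a regular solution for all $|\kappa|<1$.

\section{Discussion and Conclusions}\label{conclusion}

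The geometry used here has a long history. Hitchin described Einstein-Weyl spaces as families of rational curves \cite{Hitchin}. The class (\ref{GT}) is due to Gauduchon and Tod \cite{GT}. Its integrability, and its relation to Veronese webs and nonlinear Riemann problems, were developed in \cite{Dunajski,Zakharevich,DK}. LeBrun and Mason, and Nakata, obtained global Lorentzian Einstein-Weyl spaces of de Sitter type from holomorphic discs \cite{LM,Nakata}, and section \ref{discs} adapts their idea to discs with boundary on a torus. Other actions with CS terms have been related to Weyl and Einstein-Weyl structures in \cite{CCGKM,KR}.

What is new here is the use of this geometry to solve CG with matter. We showed that the Gauduchon-Tod spaces solve the model of \cite{PT}, that convexity keeps $\phi$ positive so that the physical metric is regular, and that the resulting spacetimes have the asymptotics and the charges of the vacuum.

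The result has a simple physical reading. In pure CG a GKP mode makes a negative second order contribution to a charge that the boundary conditions require to vanish \cite{MSS}. The torsion photon has positive energy and can cancel it. Flatness of $\omega$ ties the two fields together through (\ref{EW}), and the cancellation is then exact. The linear part of (\ref{EW}) maps photons of mass $2/l$ to gravitons, so this equation is a nonlinear counterpart of the correspondence found in \cite{CDWW}. The coupled theory still has only one set of Virasoro charges, but these charges no longer single out $AdS_3$ among the regular solutions.

All our non-Einstein solutions have $A\neq0$, so they do not contradict \cite{MSS}. We have not studied solutions with curved $\omega$, and we do not claim that every flat solution comes from an admissible $f$. It remains to be seen whether the coupled theory has regular solutions of strictly negative energy, and whether black holes can carry the same kind of hair.

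\end{document}
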